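\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\GL}{\mathrm{GL}}

\title[A postulation formula for Schubert varieties]{A postulation formula for Schubert varieties and a dual path model for Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed formula for the character of the multihomogeneous coordinate ring of every Schubert variety in Dynkin types \texttt{A}, \texttt{B} and \texttt{C}. It extends the dual Jacobi--Trudi identity to all Demazure characters of these types. In type \texttt{A} we deduce a path model that lives on the Howe dual group, and a formula for every coefficient of the multivariate Hilbert polynomial. Coefficients of bounded degree, and weight multiplicities for shapes with a bounded number of columns, can therefore be computed in polynomial time.
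\end{abstract}

\maketitle

\section{Introduction}

Standard monomials were introduced in order to solve a counting problem. Hodge used them in~\cite{hodge} to prove his \emph{postulation formula}, which expresses the Hilbert function of a Schubert variety in a Grassmannian as a determinant. The bases have since been extended to all Schubert varieties (\cite{LS}, \cite{littelmann}). They were given a geometric meaning by Chiriv\`i, Fang and Littelmann~\cite{CFL} and, for multiprojective embeddings, by M\"uller~\cite{mueller}.

The determinant has been extended much less far. In type \texttt{A} there are Jacobi--Trudi identities for the flag variety itself and for the Schubert varieties whose characters are flagged Schur polynomials (\cite{wachs}, \cite{PS}). They rest on the fact that standardness is a condition on neighbouring columns of a tableau. On a general Schubert variety, standardness means the existence of a defining chain, which involves all columns at once. The same obstacle limits the stratifications in~\cite{mueller} to $\tau$-standard index posets. One can still obtain the character by enumerating tableaux or by iterating Demazure operators, and the leading term of the Hilbert polynomial is a sum over chains in the Bruhat order (see~\cite{PS}, and compare \cite[Conjecture 6.1]{mueller}). But even for tableaux with two columns these sums have exponentially many terms.

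\vskip 10pt
\noindent\textbf{Question}. Is there a postulation formula of Jacobi--Trudi type that holds for all Schubert varieties?
\vskip 10pt

We show that there is one, if the determinant is replaced by a constant term. Let $\kappa_\alpha(x_1,\dots,x_n)$ be the character of the Demazure module of $\GL_n$ with extremal weight $\alpha\in\{0,\dots,N\}^n$. Divide $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_r$, on each of which $\alpha$ is weakly increasing, and let $k_{mj}$ be the number of $i\in I_m$ with $\alpha_i\ge j$.

\vskip 10pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:A} and Corollary~\ref{cor:CT}). The character $\kappa_\alpha$ is the constant term in the variables $u_{mj}$, $1\le m\le r$, $1\le j\le N$, of
\begin{equation}\label{eq:main}
\frac{\displaystyle\prod_{m=1}^r\Big(\prod_{j=1}^N u_{mj}^{-k_{mj}}\prod_{i\in I_m}(1+x_iu_{mj})\Big)\prod_{j<l}\Big(1-\frac{u_{ml}}{u_{mj}}\Big)}
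{\displaystyle\prod_{m=1}^{r-1}\ \prod_{j\le l}\Big(1-\frac{u_{m+1,l}}{u_{mj}}\Big)},
\end{equation}
where the denominator is expanded in the ratios $u_{m+1,l}/u_{mj}$.
\vskip 10pt

For $r=1$ this is the dual Jacobi--Trudi identity. The formula involves neither tableaux nor reduced decompositions. Behind it are operators $A_0(x),\dots,A_N(x)$ on the polynomial ring $\C[u_1,\dots,u_N]$, with one variable for each column. They do not depend on $n$ or on the Schubert variety, and $\kappa_\alpha$ is a matrix coefficient of their product in the order prescribed by $\alpha$. The same operators serve for two other series of groups, and only the final linear form changes.

\vskip 10pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:BC}). Let $\beta$ be a weight of $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_{2n+1}$, and choose $N$ such that all $\alpha_i=\beta_i+N/2$ lie in $\{0,\dots,N\}$. Then the Demazure character with extremal weight $\beta$ is
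\[
(x_1\cdots x_n)^{-N/2}\;\psi\big(A_{\alpha_n}(x_n)\cdots A_{\alpha_1}(x_1)\,1\big),
\]
where $\psi$ is an explicit constant term in $\lfloor N/2\rfloor$ variables.
\vskip 10pt

We draw two consequences in type \texttt{A}. First, the operators have non-negative entries in a basis of Demazure characters of $\GL_N$. This turns~\eqref{eq:main} into a subtraction-free sum over paths in $\N_0^N$. Second, we obtain all coefficients of the multivariate Hilbert polynomial, and not only the leading ones.

\vskip 10pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:coeff} and Corollary~\ref{cor:time}). Every coefficient of degree $d$ in the multivariate Hilbert polynomial of a Schubert variety in $\GL_n/B$ is an explicit combination of matrix coefficients of a product of the operators $A_b(1)$ in $d$ variables. For fixed $d$ it can be computed in time polynomial in $n$.
\vskip 10pt

These results stop short in two respects. We have no formula in type \texttt{D} or in the exceptional types. Moreover, Alexandersson and Alhajjar~\cite{AA} conjectured that Hilbert polynomials of Schubert varieties in type \texttt{A} have non-negative coefficients (see \cite{FMP}, \cite{JM} for known cases). Our expression for the coefficients contains signs, and it does not decide this conjecture.

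Several ingredients come from earlier work. The denominator of~\eqref{eq:main} is Lascoux's non-symmetric Cauchy kernel~\cite{lascoux}. Its relation to the constant term pairing is due to Fu and Lascoux~\cite{FL}, and its representation theory is studied in~\cite{FKM}. The passage to column variables is skew Howe duality~\cite{howe}, and imposing one condition for each initial set of rows is similar to the primary decompositions of Bruns and Conca~\cite{BC}. Deriving a matrix product from an exchange relation is a standard method for integrable models. It yields formulas for non-symmetric Macdonald polynomials~\cite{CdGW} and Demazure atoms~\cite{BBBG}, with operators different from ours. The linear form $\psi$ is evaluated by the method of Bernstein and Szeg\H{o} \cite[\S2.6]{szego}. What is new here are the operators $A_b(x)$, their exchange and reflection relations, and the resulting formulas.

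After fixing notation in Section~\ref{sec:notation}, we study a truncation operator on Laurent polynomials in Section~\ref{sec:P}. The postulation formula is proved in Section~\ref{sec:A} for type \texttt{A} and in Section~\ref{sec:BC} for types \texttt{B} and \texttt{C}. Sections~\ref{sec:paths} and~\ref{sec:hilbert} contain the path model and the Hilbert polynomial.

\section{Background and notation}\label{sec:notation}

Let $G$ be one of the complex groups $\GL_n$, $\mathrm{Sp}_{2n}$, $\mathrm{Spin}_{2n+1}$, with its usual maximal torus, Borel subgroup $B$ and Weyl group $W$. Weights are written as vectors $\beta=(\beta_1,\dots,\beta_n)$, and characters as sums of monomials $x^\beta$. For a dominant weight $\lambda$ and $w\in W$, the \emph{Demazure module} $V(\lambda)_w\subseteq V(\lambda)$ is the $B$-module generated by a vector of weight $\beta=w\lambda$. We denote its character by $\kappa_\beta$.

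Suppose that the Schubert variety $X_w$ is embedded by dominant weights $\lambda^{(1)},\dots,\lambda^{(m)}$. The component of degree $\underline d$ of its multihomogeneous coordinate ring is then dual to $V(\sum d_i\lambda^{(i)})_w$, see \cite[Section 8]{mueller}. The postulation problem thus asks for the characters $\kappa_\beta$.

For $i<n$ the simple reflection $\sigma_i$ exchanges $x_i$ and $x_{i+1}$. In types \texttt{B} and \texttt{C} the reflection $\sigma_n$ inverts $x_n$. The \emph{Demazure operators} are
\[
\pi_if=\frac{x_if-x_{i+1}\,\sigma_if}{x_i-x_{i+1}}\quad(i<n),\qquad
\pi_nf=\frac{x_n^{\varepsilon}f-\sigma_nf}{x_n^{\varepsilon}-1},
\]
with $\varepsilon=1$ in type \texttt{B} and $\varepsilon=2$ in type \texttt{C}. Each $\pi_i$ commutes with multiplication by $\sigma_i$-invariant functions. We write $\pi_w$ for the product along a reduced decomposition of $w$. The Demazure character formula (\cite{demazure}, \cite{andersen}) says that the characters are determined by
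\begin{equation}\label{eq:demazure}
\kappa_\lambda=x^\lambda\ \ \text{for dominant }\lambda,\qquad
\kappa_{\sigma_i\beta}=\pi_i\kappa_\beta\ \ \text{if }
\begin{cases}\beta_i>\beta_{i+1}& (i<n),\\ \beta_n>0&(i=n).\end{cases}
\end{equation}

We fix $N\ge0$ and sequences of variables $u$, $s$, $t$ of length $N$. We put $\bar u=(u_1^{-1},\dots,u_N^{-1})$ and
\[
K(s,u)=\prod_{i\le j}\frac1{1-s_iu_j},\qquad
\Delta(u)=\prod_{i<j}\Big(1-\frac{u_j}{u_i}\Big)=\det\big(u_j^{\,j-l}\big)_{j,l}.
\]
The symbol $\int$ denotes the integral over the torus $|u_j|=1$ with total mass one. On Laurent polynomials it is the constant term $\CT$. We always assume $|s_j|,|t_j|<1$, so that identities between integrals are also identities of power series in $s$ and $t$. Cauchy's formula will be used in the following form. If $g$ is holomorphic near the closed unit disc and $|a|<1$, then
\begin{equation}\label{eq:cauchy}
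\int\frac{g(z)}{1-a/z}=g(a)=\int\frac{g(1/z)}{1-az}.
\end{equation}
Finally, $e_m$ and $h_m$ are the elementary and the complete symmetric polynomials.

\begin{lemma}\label{lem:span}
The coefficients of $K(s,u)$ as a series in $s$ form a basis of $\C[u]$. Its coefficients as a series in $u$ form a basis of $\C[s]$.
\end{lemma}
\begin{proof}
The coefficient of $s^\nu$ is $\prod_ih_{\nu_i}(u_i,\dots,u_N)$, whose lexicographically leading monomial is $u^\nu$. The second statement follows by reversing the order of the variables.
\end{proof}

Hence two linear maps on $\C[u]$ agree as soon as they agree on the series $K(s,u)$. All operator identities below are proved in this way.

\section{The truncation operator}\label{sec:P}

\begin{definition}
The \textbf{truncation} of a Laurent polynomial $f$ in $u$ is the function
\[
(Pf)(t)=\int f(u)\,\Delta(u)\,K(\bar u,t).
\]
\end{definition}

Expanding $\Delta$ as a determinant and renaming $t$ to $u$, we find
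\begin{equation}\label{eq:Pmonomial}
P(u^\nu)=\det\big(h_{\nu_j+j-l}(u_j,\dots,u_N)\big)_{j,l}\qquad(\nu\in\Z^N).
\end{equation}
So $P$ is a degree-preserving linear map $\C[u^{\pm1}]\to\C[u]$ with $P(1)=1$. For $0\le b\le N$ let
\[
R_b=\C[u_1^{\pm1},\dots,u_b^{\pm1},u_{b+1},\dots,u_N].
\]
For a Laurent polynomial $f$ we also set
\[
J(f)=\frac{P\big(K(s,u)f\big)(t)}{K(s,t)}.
\]

\begin{lemma}\label{lem:reduction}
Let $0\le c\le b\le N$ and $q\in\C[u_{b+1},\dots,u_N]$.
\begin{enumerate}
\item[(a)] For all $g\in R_b$ we have $P(qg)=q\,P(g)$. In particular, $P$ is the identity on $\C[u]$.
\item[(b)] For every polynomial $p$ and every Laurent polynomial $g$ we have $P\big(p(\bar u)\,Pg\big)=P\big(p(\bar u)\,g\big)$.
\item[(c)] Let $p$ be a polynomial in $c$ variables and $g$ a Laurent polynomial in $u_{c+1},\dots,u_b$. Then
\[
J\big(p(u_1^{-1},\dots,u_c^{-1})\,g\,q\big)=p(s_1,\dots,s_c)\;J'(g)\;q(t_{b+1},\dots,t_N),
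\]
where $J'$ is defined like $J$, using only the variables with indices $c+1,\dots,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $b<N$. As a function of $u_N$, the integrand of $P(qg)$ is $(1-t_N/u_N)^{-1}$ times a polynomial. By~\eqref{eq:cauchy}, the integration over $u_N$ substitutes $t_N$ for $u_N$. The factors $1-t_N/u_i$, $i<N$, which then arise from $\Delta$ cancel against $K(\bar u,t)$. What is left is an integrand of the same form in $N-1$ variables. Repeating this replaces $u_j$ by $t_j$ in $q$ and $g$ for all $j>b$, which gives the claim.

(b) By Lemma~\ref{lem:span}, the kernel of $P$ consists of all $f$ such that $\int f\,p'(\bar u)\Delta=0$ for every polynomial $p'$. It is therefore stable under multiplication by $p(\bar u)$. By (a) it contains $g-Pg$.

(c) The argument in (a) still applies, because $K(s,u)$ is holomorphic in $u_N$. Each step splits off the factors of $K(s,t)$ which contain the last variable $t_j$. It remains to treat the first $c$ variables when $b=N$. If $c>0$, the integrand is $(1-s_1u_1)^{-1}$ times a holomorphic function of $1/u_1$. By~\eqref{eq:cauchy}, the integration over $u_1$ substitutes $s_1$ for $1/u_1$. The factors $1-s_1u_j$, $j>1$, arising from $\Delta$ cancel against $K(s,u)$. The kernel $K(\bar u,t)$ contributes $\prod_j(1-s_1t_j)^{-1}$, which is the part of $K(s,t)$ containing $s_1$. We conclude by induction.
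\end{proof}

We need to evaluate one further integral, in which both $u_j$ and $u_j^{-1}$ occur.

\begin{proposition}\label{prop:core}
Let $\varphi(z)=(1+xz)(1+yz)/z$. Then
\[
J\Big(\prod_{j=1}^N\varphi(u_j)\Big)=\frac{x\prod_j(x+s_j)(1+yt_j)-y\prod_j(y+s_j)(1+xt_j)}{x-y}.
\]
\end{proposition}
\begin{proof}
We may assume that $N\ge1$ and that all parameters are generic. Put
\[
S(z)=\prod_j(1-s_jz),\qquad T(z)=\prod_j(z-t_j),\qquad p_j(z)=\prod_{i>j}(1-s_iz)\prod_{i<j}(z-t_i).
\]
Apart from $\Delta$, the integrand is a product of functions of the single variables $u_j$. For every Laurent polynomial $\phi$ in one variable we thus get
\[
P\Big(K(s,u)\prod_j\phi(u_j)\Big)(t)=\det\Big(\frac1{2\pi i}\oint_{|z|=1}\frac{\phi(z)\,p_j(z)\,z^{N-l}}{S(z)T(z)}\,dz\Big)_{j,l}.
\]
All $p_j$ have degree less than $N$. Hence this determinant is a constant, independent of $\phi$, times the Hankel determinant
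\[
H(\phi)=\det\Big(\frac1{2\pi i}\oint_{|z|=1}\frac{\phi(z)\,z^{a+b}}{S(z)T(z)}\,dz\Big)_{0\le a,b<N}.
\]
For $\phi=1$ the left hand side is $K(s,t)\ne0$. The value we seek is therefore $H(\varphi)/H(1)$.

Write $E(z)=(1+xz)(1+yz)$, $R(z)=zT(z)$ and $Z=\{0,t_1,\dots,t_N\}$. For a finite set $Y\subseteq\C$ let $D(Y)$ be the square of its Vandermonde determinant. The residue theorem and the Cauchy--Binet formula give
\[
H(1)=D(Z\setminus\{0\})\prod_j\frac1{S(t_j)T'(t_j)},\qquad
H(\varphi)=\sum_{z\in Z}D(Z\setminus\{z\})\prod_{z'\ne z}\frac{E(z')}{S(z')R'(z')}.
\]
We have $D(Z\setminus\{z\})=D(Z)/R'(z)^2$, $R'(t_j)=t_jT'(t_j)$ and $R'(0)=(-1)^N\prod_jt_j$. It follows that
\[
\frac{H(\varphi)}{H(1)}=(-1)^N\prod_jE(t_j)\cdot\sum_{z\in Z}\frac{S(z)}{E(z)R'(z)}.
\]
The rational function $S/(ER)$ vanishes to order three at infinity. So the last sum is minus the sum of its residues at $-1/x$ and $-1/y$. The residue at $-1/x$ equals
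\[
(-1)^{N+1}\frac{x\prod_j(x+s_j)}{(x-y)\prod_j(1+xt_j)},
\]
and the other one is obtained by exchanging $x$ and $y$. This proves the formula.
\end{proof}

\section{The postulation formula in type \texttt{A}}\label{sec:A}

\begin{definition}
For $0\le b\le N$ we set
\[
f_b(x;s,t)=\prod_{j\le b}(x+s_j)\prod_{j>b}(1+xt_j).
\]
The \textbf{row operator} $A_b(x)$ acts on $g\in\C[u]$ by
\[
A_b(x)\,g=P\big(f_b(x;\bar u,u)\,g\big)=P\Big(\frac{\prod_{j=1}^N(1+xu_j)}{u_1\cdots u_b}\;g\Big).
\]
It is extended linearly over all other variables. For $\alpha\in\{0,\dots,N\}^n$ we write $A_\alpha(x)=A_{\alpha_n}(x_n)\cdots A_{\alpha_1}(x_1)$.
\end{definition}

Products of row operators simplify when $\alpha$ is monotone, in a different way for each of the two directions.

\begin{lemma}\label{lem:monotone}
Let $\alpha\in\{0,\dots,N\}^n$.
\begin{enumerate}
\item[(a)] If $\alpha$ is weakly decreasing, then $A_\alpha(x)K(s,u)=K(s,u)\prod_if_{\alpha_i}(x_i;s,u)$.
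\item[(b)] If $\alpha$ is weakly increasing, then $A_\alpha(x)\,g=P\big(g\prod_if_{\alpha_i}(x_i;\bar u,u)\big)$ for all $g\in\C[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts follow by induction on $n$. Put $b=\alpha_n$.

(a) The product $\prod_{i<n}f_{\alpha_i}(x_i;s,u)$ only involves the variables $u_j$ with $j>b$. So Lemma~\ref{lem:reduction}(c) applies with $c=b$.

(b) The Laurent polynomial $g'=g\prod_{i<n}f_{\alpha_i}(x_i;\bar u,u)$ lies in $R_b$. Write $f_b(x_n;\bar u,u)=p(\bar u)\,q$ with $q\in\C[u_{b+1},\dots,u_N]$. Lemma~\ref{lem:reduction}(a) and (b) yield
\[
P\big(p(\bar u)q\,Pg'\big)=q\,P\big(p(\bar u)Pg'\big)=q\,P\big(p(\bar u)g'\big)=P\big(p(\bar u)q\,g'\big).\qedhere
\]
\end{proof}

\begin{proposition}[Exchange relation]\label{prop:exchange}
For $0\le c\le b\le N$ we have
\[
A_b(x_{i+1})A_c(x_i)=\pi_i\big(A_c(x_{i+1})A_b(x_i)\big).
\]
\end{proposition}
\begin{proof}
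We write $x=x_i$, $y=x_{i+1}$ and apply both sides to $K=K(s,u)$. By Lemma~\ref{lem:monotone}(a),
\[
A_c(y)A_b(x)K=K\cdot C\cdot\prod_{c<j\le b}(x+s_j)(1+yu_j),
\]
where
\[
C=\prod_{j\le c}(x+s_j)(y+s_j)\prod_{j>b}(1+xu_j)(1+yu_j)
\]
is symmetric in $x$ and $y$. The same lemma gives
\[
A_b(y)A_c(x)K=P\big(K\,f_c(x;s,u)\,f_b(y;\bar u,u)\big).
\]
In the product of the last two factors, a variable $u_j$ with $c<j\le b$ occurs through $(1+xu_j)(y+u_j^{-1})=\varphi(u_j)$. By Lemma~\ref{lem:reduction}(c) and Proposition~\ref{prop:core}, this expression equals
\[
K\cdot C\cdot\pi_i\Big(\prod_{c<j\le b}(x+s_j)(1+yu_j)\Big).
\]
So the two operators agree on $K$, and Lemma~\ref{lem:span} completes the proof.
\end{proof}

Let $\alpha=w\lambda$, where $\lambda$ is weakly decreasing and $w\in S_n$. We define
\begin{equation}\label{eq:F}
F_\alpha(x;s,t)=\pi_w\prod_{i=1}^nf_{\lambda_i}(x_i;s,t).
\end{equation}
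The product is invariant under the stabilizer of $\lambda$, so $F_\alpha$ only depends on $\alpha$. We have $F_{\sigma_i\alpha}=\pi_iF_\alpha$ whenever $\alpha_i>\alpha_{i+1}$, and $F_\alpha(x;0,0)=\kappa_\alpha$.

\begin{theorem}\label{thm:A}
For every $\alpha\in\{0,\dots,N\}^n$ we have
\[
A_\alpha(x)\,K(s,u)=K(s,u)\,F_\alpha(x;s,u).
\]
In particular, $\kappa_\alpha=\big(A_\alpha(x)\,1\big)\big|_{u=0}$.
\end{theorem}
\begin{proof}
For weakly decreasing $\alpha$ this is Lemma~\ref{lem:monotone}(a). If $\alpha_i>\alpha_{i+1}$, then Proposition~\ref{prop:exchange} gives $A_{\sigma_i\alpha}(x)=\pi_iA_\alpha(x)$, because the remaining factors do not involve $x_i$ and $x_{i+1}$. Both sides thus satisfy the same recursion, and every $\alpha$ is reached from a weakly decreasing one. For the last statement put $s=u=0$.
\end{proof}

\begin{corollary}\label{cor:CT}
The character $\kappa_\alpha$ is the constant term of~\eqref{eq:main}.
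\end{corollary}
\begin{proof}
By Lemma~\ref{lem:monotone}(b), the row operators indexed by $I_m$ combine to
\[
g\mapsto P\Big(g\prod_ju_j^{-k_{mj}}\prod_{i\in I_m}(1+x_iu_j)\Big).
\]
Insert the definition of $P$ for each $m$, with integration variables $u_{m1},\dots,u_{mN}$. The last truncation is evaluated at $0$, where the kernel $K$ equals $1$.
\end{proof}

\begin{example}
If $r=1$, then $\kappa_\alpha$ is the Schur polynomial $s_\lambda$ and $k_{1j}=\lambda'_j$ is the length of the $j$-th column of $\lambda$. Expanding $\Delta$ turns~\eqref{eq:main} into the dual Jacobi--Trudi determinant $\det(e_{\lambda'_j-j+l})$.

Now let $\alpha=(0,2,1)$ and $N=2$. The first interval gives
\[
A_2(x_2)A_0(x_1)\,1=h_2(x_1,x_2)+s_{(2,1)}(x_1,x_2)(u_1+u_2)+x_1^2x_2^2\,u_1u_2.
\]
We multiply by $(x_3+u_1^{-1})(1+x_3u_2)(1-u_2/u_1)$ and take the constant term. The result is $\kappa_{(0,2,1)}=x_3\,h_2(x_1,x_2)+x_1^2x_2+x_1x_2^2$.
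\end{example}

\begin{remark}
Theorem~\ref{thm:A} contains more than the Demazure characters. With $k_j=\lambda'_j$, the product in~\eqref{eq:F} is
\begin{equation}\label{eq:columns}
\prod_{j=1}^N\Big(\prod_{i\le k_j}(x_i+s_j)\prod_{i>k_j}(1+x_it_j)\Big).
\end{equation}
Its coefficients are the characters of the bundles $\bigotimes_j\bigwedge^{p_j}\mathcal S_{k_j}^*\otimes\bigwedge^{q_j}\mathcal Q_{k_j}^*$, where $\mathcal S_k$ is the tautological bundle of rank $k$ and $\mathcal Q_k=\C^n/\mathcal S_k$. So $F_\alpha$ records the equivariant Euler characteristics of all these bundles on $X_w$. We use this in Section~\ref{sec:hilbert}.
\end{remark}

\section{Types \texttt{B} and \texttt{C}}\label{sec:BC}

In this section $G$ is $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_{2n+1}$. In the symplectic case we require $N$ to be even. Let $r=\lfloor N/2\rfloor$ and
\[
\delta(z)=\begin{cases}1+z&\text{in type \texttt{B} with $N$ even},\\ 1-z^2&\text{otherwise}.\end{cases}
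\]

\begin{definition}
For $g\in\C[u]$ let $\widetilde g$ be obtained by the substitution $u_{N+1-j}=u_j^{-1}$ for $j\le r$, together with $u_{r+1}=1$ if $N$ is odd. The \textbf{boundary form} is
\[
\psi(g)=\int\widetilde g\;\prod_{j\le r}\delta(u_j^{-1})\prod_{i<j\le r}\Big(1-\frac{u_j}{u_i}\Big)\Big(1-\frac1{u_iu_j}\Big).
\]
We also put $\langle g\rangle=\psi(K(s,u)\,g)/\psi(K(s,u))$.
\end{definition}

\begin{lemma}\label{lem:psi}
We have $\psi(1)=1$. If $2c\le N$, $q$ is a polynomial in $c$ variables and $g\in\C[u_{c+1},\dots,u_{N-c}]$, then
\[
\big\langle q(u_N,\dots,u_{N+1-c})\,g\big\rangle=q(s_1,\dots,s_c)\,\langle g\rangle',
\]
where $\langle\ \rangle'$ is formed with the variables of indices $c+1,\dots,N-c$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $c=1$. The integrand of $\psi(K(s,u)\,q(u_N)g)$ is $(1-s_1u_1)^{-1}$ times a holomorphic function of $u_N=1/u_1$. By~\eqref{eq:cauchy} we substitute $s_1$ for $1/u_1$. The factors $(1-s_1u_j)(1-s_1/u_j)$ with $2\le j\le r$ then cancel against $K(s,u)$. Denoting the objects for the indices $2,\dots,N-1$ by a prime, we obtain
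\[
\psi\big(K\,q(u_N)\,g\big)=\frac{\delta(s_1)}{(1-s_1)^{N-2r}\prod_i(1-s_1s_i)}\;q(s_1)\;\psi'(K'g).
\]
The fraction does not depend on $q$ and $g$, has no zeros for $|s_i|<1$, and equals $1$ at $s=0$. Both claims follow, and so does $\psi(K)\neq0$.
\end{proof}

In the next two statements we write $x=x_n$.

\begin{proposition}\label{prop:szego}
We have
\[
x^{-N/2}\Big\langle\prod_{j=1}^N(1+xu_j)\Big\rangle=\pi_n\Big(x^{-N/2}\prod_{j=1}^N(x+s_j)\Big).
\]
\end{proposition}
\begin{proof}
Put $S(z)=\prod_i(1-s_iz)$, $\xi=z+z^{-1}$ and $\xi_j=u_j+u_j^{-1}$. Since
\[
\Big(1-\frac{u_j}{u_i}\Big)\Big(1-\frac1{u_iu_j}\Big)=\frac{\xi_i-\xi_j}{u_i},
\]
the product over $i<j$ in the definition of $\psi$ equals $\det(u_j^{\,j-r}\xi_j^{\,r-l})_{j,l\le r}$. Hence, for every polynomial $\phi$,
\begin{equation}\label{eq:detpsi}
\psi\Big(K\prod_{j\le r}\phi(u_j+u_{N+1-j})\Big)=C\cdot\det\Big(\int\phi(\xi)\,\xi^{r-l}\,g_j(z)\Big)_{j,l\le r}.
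\end{equation}
Here $C$ is the factor of $K$ belonging to the middle variable (and $C=1$ for even $N$), and
\[
g_j(z)=\frac{\delta(z^{-1})\,p_j(z)}{S(z)S(z^{-1})},\qquad
p_j(z)=z^{j-r}\prod_{i>j}(1-s_iz)\prod_{i>N+1-j}(1-s_i/z).
\]
The exponents occurring in $p_j$ lie between $1-r$ and $N-r$.

Write $\delta(z)=1+\eta z^e$. In all three cases we have $N-2r-e\le-1$. Consider
\[
L(z)=z^rS(z^{-1})+\eta\,z^{-r-e}S(z).
\]
It satisfies $L(z^{-1})=\eta z^eL(z)$, and $\delta(z^{-1})$ satisfies the same functional equation. This equation forces $L$ to vanish at the zeros of $\delta$. So $L(z)/\delta(z^{-1})$ is a Laurent polynomial invariant under $z\mapsto z^{-1}$. Its top term is $z^r$. We may therefore write it as $Q(\xi)$ with a monic polynomial $Q$ of degree $r$. Now
\[
\int Q(\xi)\,g_j=\int\frac{z^rp_j(z)}{S(z)}+\eta\int\frac{z^{-r-e}p_j(z)}{S(z^{-1})}=0,
\]
because the first integrand contains only positive powers of $z$ and the second only negative powers.

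The $r$ linear forms $\phi\mapsto\int\phi(\xi)g_j$ thus descend to $\C[\xi]/(Q)$. They are linearly independent, as~\eqref{eq:detpsi} is non-zero for $\phi=1$. So the quotient of~\eqref{eq:detpsi} by its value at $\phi=1$ is the determinant of multiplication by $\phi$ on $\C[\xi]/(Q)$. For $\phi=\zeta-\xi$ this determinant is $Q(\zeta)$.

Take $\zeta=-x-x^{-1}$, so that $(1+xu_j)(1+x/u_j)=-x(\zeta-\xi_j)$. We get
\begin{align*}
\Big\langle\prod_j(1+xu_j)\Big\rangle
&=(1+x)^{N-2r}(-x)^r\,\frac{L(-x)}{\delta(-x^{-1})}\\
&=\frac{\prod_j(x+s_j)-x^{-\varepsilon}\prod_j(1+xs_j)}{1-x^{-\varepsilon}}.
\end{align*}
The second equality is immediate for even $N$. For odd $N$ it uses $(1+x)/(1-x^{-2})=x/(1-x^{-1})$. Multiplying by $x^{-N/2}$ gives the claim.
\end{proof}

\begin{proposition}[Reflection relation]\label{prop:reflection}
For $N/2\le b\le N$ the following linear forms on $\C[u]$ agree:
\[
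x^{-N/2}\,\psi\circ A_{N-b}(x)=\pi_n\big(x^{-N/2}\,\psi\circ A_b(x)\big).
\]
\end{proposition}
\begin{proof}
Put $c=N-b$. By Lemmas~\ref{lem:span} and~\ref{lem:monotone}(a), we have to compare $\langle f_c(x;s,u)\rangle$ with $\langle f_b(x;s,u)\rangle$. The function $C=x^{-c}\prod_{j\le c}(x+s_j)(1+xs_j)$ is invariant under $x\mapsto x^{-1}$. Lemma~\ref{lem:psi} gives
\begin{align*}
x^{-N/2}\langle f_b(x;s,u)\rangle&=C\cdot x^{-(b-c)/2}\prod_{c<j\le b}(x+s_j),\\
x^{-N/2}\langle f_c(x;s,u)\rangle&=C\cdot x^{-(b-c)/2}\Big\langle\prod_{c<j\le b}(1+xu_j)\Big\rangle'.
\end{align*}
The number $b-c$ has the same parity as $N$. So Proposition~\ref{prop:szego}, applied to these $b-c$ variables, completes the proof.
\end{proof}

\begin{theorem}\label{thm:BC}
Let $\beta$ be a weight of $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_{2n+1}$. Choose $N$ such that $\alpha_i=\beta_i+N/2$ lies in $\{0,\dots,N\}$ for all $i$. Then
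\[
\kappa_\beta=(x_1\cdots x_n)^{-N/2}\;\psi\big(A_\alpha(x)\,1\big).
\]
\end{theorem}
\begin{proof}
We check that the right hand side satisfies~\eqref{eq:demazure}. If $\beta$ is dominant, then $\alpha_1\ge\dots\ge\alpha_n\ge N/2$. Lemmas~\ref{lem:monotone}(a) and~\ref{lem:psi} give
\[
\frac{\psi(A_\alpha(x)K)}{\psi(K)}=\prod_i\Big(\prod_{j\le\alpha_i}(x_i+s_j)\prod_{j\le N-\alpha_i}(1+x_is_j)\Big).
\]
At $s=0$ this reads $\psi(A_\alpha(x)1)=x^\alpha$, as required. The recursion for $i<n$ follows from Proposition~\ref{prop:exchange}, since the prefactor is symmetric. The recursion for $i=n$ is Proposition~\ref{prop:reflection}, applied to the polynomial $A_{\alpha_{n-1}}(x_{n-1})\cdots A_{\alpha_1}(x_1)\,1$.
\end{proof}

As in Corollary~\ref{cor:CT}, one can write this as a single constant term. One extends the product in the denominator of~\eqref{eq:main} by one more set of variables and applies $\psi$ to that set.

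\section{A dual path model}\label{sec:paths}

From now on $G=\GL_n$. We show that the signs in~\eqref{eq:main} disappear in a suitable basis of $\C[u]$. For $j<N$ let $\tau_j$ exchange $u_j$ and $u_{j+1}$, and let
\[
\bar\pi_jg=\frac{u_{j+1}\,g-u_j\,\tau_jg}{u_{j+1}-u_j}.
\]
The Demazure characters $\kappa^\nu$, $\nu\in\Z^N$, of $\GL_N$ with respect to the opposite Borel subgroup are given by $\kappa^\nu=u^\nu$ for weakly increasing $\nu$, and $\kappa^{\tau_j\nu}=\bar\pi_j\kappa^\nu$ for $\nu_j<\nu_{j+1}$. They form a homogeneous basis of $\C[u^{\pm1}]$, and those with $\nu\in\N_0^N$ form a basis of $\C[u]$.

The next lemma explains the name of the operator $P$. It is a form of the orthogonality relations in~\cite{FL}, and we include the short proof.

\begin{lemma}\label{lem:keys}
We have $P\kappa^\nu=\kappa^\nu$ if $\nu\in\N_0^N$, and $P\kappa^\nu=0$ otherwise.
\end{lemma}
\begin{proof}
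The first case is Lemma~\ref{lem:reduction}(a). If $\nu$ is weakly increasing with $\nu_1<0$, then the first row in~\eqref{eq:Pmonomial} vanishes. It therefore suffices to show that $P$ commutes with $\bar\pi_j$.

The Laurent polynomial $\Delta_0=(1-u_j/u_{j+1})\Delta$ is $\tau_j$-invariant. Symmetrizing gives
\[
\int(\bar\pi_jf)\,g\,\Delta=\frac12\int(\bar\pi_jf)(\bar\pi_jg)\,\Delta_0,
\]
so $\bar\pi_j$ is self-adjoint for the weight $\Delta$. Next write $K(\bar u,t)=K_0\cdot(1-t_j/u_{j+1})$. Then $K_0$ is symmetric both in $u_j,u_{j+1}$ and in $t_j,t_{j+1}$. Applying $\bar\pi_j$ to $K(\bar u,t)$ in the variables $u$, or in the variables $t$, gives $K_0$ in either case. Hence $P\bar\pi_j=\bar\pi_jP$.
\end{proof}

We use the following theorem of Polo~\cite{polo} and Mathieu~\cite{mathieu}: \emph{the product of a dominant monomial and a Demazure character is a sum of Demazure characters}. The summands are indexed by dominant LS-paths (\cite{LLM}, \cite{joseph}). For the opposite Borel subgroup, the dominant exponents are the weakly increasing ones. We define numbers $c_{b,m}(\nu,\nu')$ by
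\[
\frac{e_m(u)}{u_1\cdots u_b}\;\kappa^\nu=\sum_{\nu'\in\Z^N}c_{b,m}(\nu,\nu')\,\kappa^{\nu'}.
\]

\begin{theorem}\label{thm:paths}
The numbers $c_{b,m}(\nu,\nu')$ are non-negative integers. The multiplicity of the weight $\mu$ in the Demazure module with extremal weight $\alpha\in\{0,\dots,N\}^n$ is
\[
\sum\ \prod_{i=1}^nc_{\alpha_i,\mu_i}\big(\nu^{(i-1)},\nu^{(i)}\big),
\]
where the sum runs over all sequences $0=\nu^{(0)},\nu^{(1)},\dots,\nu^{(n)}=0$ in $\N_0^N$.
\end{theorem}
\begin{proof}
Write $\kappa^\nu=\bar\pi_v(u^\gamma)$ with weakly increasing $\gamma$. As $e_m$ is symmetric, we have $e_m\kappa^\nu=\bar\pi_v(u^\gamma e_m)$. The polynomial $e_m$ is a Demazure character, so $u^\gamma e_m$ is a sum of Demazure characters by the quoted theorem. The operators $\bar\pi_j$ preserve this property, and so does multiplication by the dominant monomial $(u_1\cdots u_b)^{-1}$. This proves the first statement.

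By Lemma~\ref{lem:keys}, the matrix of $A_b(x)$ in the basis $(\kappa^\nu)_{\nu\in\N_0^N}$ has the entries $\sum_mc_{b,m}(\nu,\nu')\,x^m$. Evaluation at $u=0$ extracts the coefficient of $\kappa^0=1$. Now apply Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
If all $\alpha_i$ are $0$ or $N$, the Schubert variety lies in a Grassmannian. Then only Schur polynomials occur, and a step adds a vertical strip and possibly removes a full column. These are the non-intersecting lattice paths behind Hodge's determinant. For general $\alpha$ the partitions are replaced by compositions. Each step still involves only two consecutive positions, although standardness of the corresponding tableaux is not a local condition.
\end{remark}

\section{The coefficients of the Hilbert polynomial}\label{sec:hilbert}

For $w\in S_n$ let
\[
H_w(a_1,\dots,a_{n-1})=\dim V(a_1\omega_1+\dots+a_{n-1}\omega_{n-1})_w
\]
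be the Hilbert function of $X_w\subseteq\prod_k\mathbb P(V(\omega_k))$. The operators $\pi_i$ act on germs of holomorphic functions at $\mathbf 1=(1,\dots,1)$, and the value $(\pi_wg)(\mathbf 1)$ is a linear function of the Taylor coefficients of $g$ of order at most $\ell(w)$. Taking $g=\prod_k(x_1\cdots x_k)^{a_k}$ shows that $H_w$ is a polynomial with
\begin{equation}\label{eq:log}
\frac{\partial^dH_w}{\partial a_{k_1}\cdots\partial a_{k_d}}(0)=\pi_w\Big(\prod_{j=1}^d\log(x_1\cdots x_{k_j})\Big)(\mathbf 1).
\end{equation}

For $0\le p\le k$ and $0\le q\le n-k$ we put $m=k-p+q$ and
\[
\gamma_k(p,q)=\begin{cases}
-k/n&\text{if }m=0,\\[2pt]
\dfrac{(m-1)!\,(n-m-1)!}{n!}\,\big(k(n-m)-np\big)&\text{if }0<m<n,\\[8pt]
k/n&\text{if }m=n.
\end{cases}
\]
Euler's beta integral shows that
\begin{equation}\label{eq:beta}
\gamma_k(p,q)=\int_0^\infty\Big(\frac k{1+t}-p\Big)\frac{t^{m-1}}{(1+t)^n}\,dt.
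\end{equation}
Beta weights of this kind also appear in the linear coefficient for skew shapes in~\cite{FMP}.

\begin{theorem}\label{thm:coeff}
Let $n>k_1\ge\dots\ge k_d\ge1$. Put $N=d$ and $\alpha=w(\omega_{k_1}+\dots+\omega_{k_d})$, and define integers $\Phi_{\underline p,\underline q}$ by
\[
\prod_{i\le j}(1-s_iu_j)\cdot A_\alpha(\mathbf 1)\,K(s,u)=\sum_{\underline p,\underline q}\Phi_{\underline p,\underline q}\;s^{\underline p}\,u^{\underline q}.
\]
Then only exponents with $p_j\le k_j$ and $q_j\le n-k_j$ occur, and
\[
\frac{\partial^dH_w}{\partial a_{k_1}\cdots\partial a_{k_d}}(0)=\sum_{\underline p,\underline q}\Phi_{\underline p,\underline q}\;\prod_{j=1}^d\gamma_{k_j}(p_j,q_j).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:A}, the $\Phi_{\underline p,\underline q}$ are the coefficients of $F_\alpha(\mathbf 1;s,t)$. The polynomial $F_\alpha$ is the image of~\eqref{eq:columns} under $\pi_w$, which gives the bounds on the exponents.

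For a polynomial $g$ in two variables $s,t$ we set
\[
(\mathcal D_kg)(t)=t^{k-1}\Big(\frac k{1+t}\,g-s\,\frac{\partial g}{\partial s}\Big)\Big|_{s=1/t}.
\]
By~\eqref{eq:beta}, the right hand side in the theorem equals
\begin{equation}\label{eq:int}
\int_{(0,\infty)^d}\big(\mathcal D_{k_1}\cdots\mathcal D_{k_d}F_\alpha\big)(\mathbf 1;t)\;\prod_j\frac{dt_j}{(1+t_j)^n},
\end{equation}
where $\mathcal D_{k_j}$ acts on the pair $s_j,t_j$. On a single factor of~\eqref{eq:columns} we compute
\[
\mathcal D_k\Big(\prod_{i\le k}(x_i+s)\prod_{i>k}(1+x_it)\Big)=\prod_{i=1}^n(1+x_it)\cdot\sum_{i\le k}\frac{x_i-1}{(1+t)(1+x_it)}.
\]
The operators $\mathcal D_{k_j}$ commute with $\pi_w$. The first factor on the right is symmetric in $x$, so it commutes with $\pi_w$ as well, and at $x=\mathbf 1$ it cancels the denominator $(1+t)^n$. Finally,
\[
\int_0^\infty\frac{x-1}{(1+t)(1+xt)}\,dt=\log x,
\]
uniformly for $x$ in a complex neighbourhood of $1$. We may therefore exchange the integrals with the functional $g\mapsto(\pi_wg)(\mathbf 1)$. So~\eqref{eq:int} equals~\eqref{eq:log}.
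\end{proof}

\begin{example}
For $X_w=\mathbb P^1$ we have $n=2$, $\alpha=(0,1)$ and $F_\alpha(\mathbf 1;s,t)=2+s+t$. The three weights are $\gamma_1(0,0)=\frac12$, $\gamma_1(1,0)=-\frac12$ and $\gamma_1(0,1)=\frac12$. The sum is $1$, which is the linear coefficient of $H_w=a_1+1$.
\end{example}

\begin{corollary}\label{cor:time}
Fix positive integers $N$ and $d$. The following can be computed in time polynomial in the rank $n$:
\begin{enumerate}
\item[(a)] the dimension and any given weight multiplicity of a Demazure module of type \texttt{A}, \texttt{B} or \texttt{C} whose extremal weight has entries of absolute value at most $N$;
\item[(b)] all coefficients of total degree at most $d$ of $H_w$, for any $w\in S_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) we use Theorem~\ref{thm:A}, after twisting by a power of the determinant, or Theorem~\ref{thm:BC}. For the dimension we put $x=\mathbf 1$. For a weight multiplicity we take the appropriate coefficient of $x_i$ in the $i$-th row operator. In (b) we use Theorem~\ref{thm:coeff} and discard all terms of $K(s,u)$ in which some $s_j$ has an exponent greater than $n$. There are at most $n^d$ coefficients to compute.

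In each case we apply $n$ row operators to polynomials of degree $O(n)$ in a bounded number of variables. These spaces have dimension polynomial in $n$. By~\eqref{eq:Pmonomial}, the matrices of the row operators in the monomial basis can be computed in polynomial time, and their entries are integers bounded by a polynomial in $n$. The entries of a product of $n$ such matrices therefore have $O(n\log n)$ digits.
\end{proof}

\end{document}
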